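\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mI}{\mathrm{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{Sturm's theorem on the zeros of sums of eigenfunctions: a sharp multiplicative form}
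\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Keywords: Sturm theorem, Slater determinant, Similarity principle, Singular potential.\\[5pt]
\noindent MSC~2020: 34B24, 34C10, 34L40, 30G20.

\begin{abstract}
According to Sturm, a linear combination $U$ of the first $n$ Dirichlet eigenfunctions of $-\frac{d^2}{dx^2}+q$ in $]0,\pi[$ has at most $(n-1)$ zeros, counted with multiplicities. We prove that $U=e^{\theta}\,T$, where $T$ is a sine polynomial of degree at most $n$, and where the continuous function $\theta$ tends uniformly to zero when $n$ tends to infinity, uniformly with respect to $U$. This holds for every real potential in $H^{-1}$. For $q\in L^p$, $1\le p\le\infty$, we obtain the optimal rate $n^{-1+1/(2p)}$, and for continuous $q$, the exact asymptotic constant. We also prove that, for $q\in L^1$, the Slater determinant on which Gelfand's proof of Sturm's theorem rests is comparable to a Vandermonde determinant, with constants which do not depend on the number of particles.
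\end{abstract}

\section{Introduction}\label{S-intro}

Let $q$ be a real potential in $\mI=\,]0,\pi[$. Call $\lambda_1<\lambda_2<\cdots$ the eigenvalues of
\begin{equation}\label{E-sl}
-h''+q\,h=\lambda\,h \text{ in } \mI\,,\qquad h(0)=h(\pi)=0\,,
\end{equation}
and $h_1,h_2,\dots$ corresponding real orthonormal eigenfunctions. The function $h_k$ has $(k-1)$ zeros in $\mI$. In 1836, Sturm \cite{Stu} discovered that sums of eigenfunctions obey similar rules.

\begin{theorem}[Sturm]\label{T-sturm}
Assume that $q$ is smooth in $[0,\pi]$, and let $U=\sum_{k=m}^n\alpha_kh_k\not\equiv0$.
\begin{enumerate}
\item The multiplicities of the zeros of $U$ in $\mI$ add up to at most $(n-1)$.
\item The number of sign changes of $U$ in $\mI$ is at least $(m-1)$.
\end{enumerate}
\end{theorem}

The history of this theorem is told in \cite{BH2}. Gelfand suggested deducing the upper bound from the properties of the Slater determinant
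\[
\fS^q_n(x_1,\dots,x_n)=\det\big(h_k(x_j)\big)_{1\le k,j\le n}\,,
\]
see \cite{Arn}. B\'erard and Helffer \cite{BH1} turned this suggestion into a proof of Assertion~1. Their key step is that, for smooth $q$ and fixed $n$, the function $\fS_n^q$ has the same leading term as a Vandermonde polynomial, up to a nonzero factor, near each of its zeros in $\mI^n$.

For less regular coefficients, Gantmacher and Krein \cite{GK} give an upper bound in which the zeros without sign change are counted twice. Vladimirov \cite{Vla} bounds the number of distinct zeros and of sign changes for a class of singular problems which includes \eqref{E-sl} with $q\in H^{-1}$. There are also versions for metric graphs \cite{BC} and for Jacobi matrices \cite{GIT}. Steinerberger \cite{Ste} quantified Assertion~2, by bounding from below the low frequency part of a function with few zeros.

The number $(n-1)$ cannot be lowered. We shall strengthen Theorem~\ref{T-sturm} by describing the function $U$ itself. Let $\cE_n(q)$ be the real span of $h_1,\dots,h_n$. For $q=0$, this is the space
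\[
\cT_n=\big\{\sin x\;\Pi(\cos x)~\big|~\Pi\in\R[X],\ \deg\Pi\le n-1\big\}
\]
of sine polynomials of degree at most $n$, for which Assertion~1 is obvious.

\begin{definition}\label{D-dn}
We call $d_n(q)$ the infimum of the numbers $d$ with the following property. Every $U\in\cE_n(q)$ can be written as
\begin{equation}\label{E-fact}
U=e^{\theta}\,T\,,\quad\text{with } T\in\cT_n\,,\quad \theta\in C([0,\pi],\R)\,,\quad \|\theta\|_\infty\le d\,.
\end{equation}
\end{definition}

When $d_n(q)$ is finite, Sturm's upper bound follows. Our main result is that $d_n(q)$ tends to zero, and gives the speed at which it does.

\begin{theorem}\label{T-main}
Let $q\in H^{-1}(\mI)$ be real.
\begin{enumerate}
\item The sequence $d_n(q)$ is bounded by a constant which only depends on $\|q\|_{H^{-1}}$, and it tends to zero.
\item Let $1\le p\le\infty$. If $\|q\|_{L^p}\le M$, then, for all $n\ge1$,
\[
d_n(q)\le C(p,M)\;n^{-1+\frac1{2p}}\,.
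\]
\item This rate is optimal for every $p\in[1,\infty]$:
\[
\liminf_{n\to\infty}\;n^{1-\frac1{2p}}\sup_{\|q\|_{L^p}\le1}d_n(q)>0\,.
\]
\item Assume that $q$ is continuous in $[0,\pi]$, with mean value $q_0$. Define
\[
Q(x)=\int_0^x(q-q_0)\,,\qquad
D_q(x,\gamma)=\frac{Q(x)\sin x-Q(\gamma)\sin\gamma}{\cos x-\cos\gamma}\,.
\]
Then $D_q$ extends continuously to $[0,\pi]^2$, and
\[
\lim_{n\to\infty}n\,d_n(q)=\frac14\,\max_{x,x',\gamma\in[0,\pi]}\big(D_q(x,\gamma)-D_q(x',\gamma)\big)\,.
\]
The limit is positive unless $q$ is constant.
\end{enumerate}
\end{theorem}

For example, $d_n(\cos)\sim\frac1{2n}$. The error in \eqref{E-fact} is a \emph{relative} error. It is therefore meaningful near multiple zeros, and in regions where $U$ is exponentially small compared to its maximum. The classical asymptotic formulas for the $h_k$'s only give additive errors.

Our second result makes the local comparison of \cite{BH1} global, and uniform in $n$. Recall that $\fS^0_n$ is a constant multiple of $\prod_i\sin x_i\,\prod_{i<j}(\cos x_j-\cos x_i)$.

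\begin{theorem}\label{T-slater}
If $\|q\|_{L^1}\le M$, then, for all $n\ge1$,
\[
C(M)^{-1}\,|\fS^0_n|\le|\fS^q_n|\le C(M)\,|\fS^0_n|\quad\text{in }[0,\pi]^n\,.
\]
\end{theorem}

The following corollary contains both assertions of Theorem~\ref{T-sturm}, for distributional potentials. Note that the eigenfunctions need not be differentiable in this case.

\begin{corollary}\label{C-main}
Let $q\in H^{-1}(\mI)$ be real.
\begin{enumerate}
\item Let $U\in\cE_n(q)\setminus\{0\}$. For each $c\in[0,\pi]$, there exists an integer $k(c)\ge0$ such that $U(x)$ is asymptotic, when $x\to c$, to a nonzero multiple of $(x-c)^{k(c)}$ if $c\in\mI$, and of $(x-c)^{2k(c)+1}$ if $c\in\{0,\pi\}$. One has $\sum_c k(c)\le n-1$, and every family of nonnegative integers which satisfies this inequality occurs.
\item If $U\in L^2(\mI,\R)$ is orthogonal to $h_1,\dots,h_n$, there exists a real measurable function $\theta$, with $|\theta|\le d_n(q)$, such that $e^\theta U$ is orthogonal to $\sin x,\dots,\sin nx$.
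\item For $A\subset\mI$ of positive measure and $1\le r\le\infty$, let $\mathcal K_n(q)$ be the best constant in the Remez inequality $\|U\|_{L^r(\mI)}\le\mathcal K_n(q)\,\|U\|_{L^r(A)}$, $U\in\cE_n(q)$. Then $|\log(\mathcal K_n(q)/\mathcal K_n(0))|\le2\,d_n(q)$. In particular, $\mathcal K_n(q)/\mathcal K_n(0)\to1$, uniformly in $A$ and $r$.
\end{enumerate}
\end{corollary}

\begin{remarks}
(i) For smooth $q$ and a given $U$, a factorization $U=e^\theta T$ with no bound on $\theta$ is merely a restatement of Sturm's upper bound. What is new is the control of $\theta$, and the regularity allowed for $q$.\\
(ii) Adding a variable to turn a sum of eigenfunctions into a solution of an elliptic equation is a standard device, see \cite{JL}. In dimension one, it was combined with quasiconformal maps by Alessandrini and Escauriaza \cite{AE}, and later in \cite{Zhu,Moe}, the last paper allowing singular potentials. These papers prove spectral inequalities with constants of the form $Ce^{Cn}$, to be compared with Corollary~\ref{C-main}(3). We use the similarity principle of Carleman, Bers and Vekua \cite{Vek}, and a reduction to a $\db$-equation by means of a positive solution, as in \cite{KSW}.\\
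(iii) We only treat the Dirichlet problem \eqref{E-sl}, and we give no rate for a general $q\in H^{-1}$. The proofs do not use Theorem~\ref{T-sturm}.
\end{remarks}

Section~\ref{S-not} fixes the notation, and Section~\ref{S-sine} collects estimates on sine polynomials with real zeros. In Section~\ref{S-gel}, we express $d_n(q)$ in terms of Slater determinants, and we prove Assertion~1 of Theorem~\ref{T-main} and Corollary~\ref{C-main}. Section~\ref{S-int} contains the proofs of Assertion~2 for $p<\infty$, and of Theorem~\ref{T-slater}. The case $p=\infty$ is treated in Section~\ref{S-bd}, and Assertions~3 and 4 in Section~\ref{S-opt}.

\section{Notation}\label{S-not}

The letter $C$ denotes absolute constants, unless a dependence is indicated, and $\osc=\sup-\inf$. Adding a constant to $q$ does not change the eigenfunctions.

\subsection{Potentials}

Write $q\in H^{-1}(\mI)$ as $q=\tau'$, with $\tau\in L^2(\mI)$ of minimal norm, and let $\|q\|_{H^{-1}}=\|\tau\|_2$. Problem \eqref{E-sl} is defined by the quadratic form $\int(h'^2-2\tau hh')$ on $H^1_0(\mI)$. The following Riccati representation is well known, see for example \cite{KT}.

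\begin{lemma}\label{L-ric}
There exist a constant $\beta$, and $\varphi\in H^1(\mI)$, positive in $[0,\pi]$, such that $\sigma=\varphi'/\varphi$ satisfies $q+\beta=\sigma'+\sigma^2$ and $\|\sigma\|_2^2\le C(\|\tau\|_2^2+\|\tau\|_2^4)$.
\end{lemma}

\begin{proof}
Consider the same form on $H^1(\mI)$. Since $\|h\|_\infty^2\le\|h\|_2^2+2\|h\|_2\|h'\|_2$, it has a lowest eigenvalue $-\beta\ge-C(\|\tau\|_2^2+\|\tau\|_2^4)$, with an eigenfunction $\varphi\ge0$. The pair $(\varphi,\varphi'-\tau\varphi)$ solves a linear differential system with integrable coefficients, and its second component vanishes at $0$ and $\pi$. By uniqueness, a zero of $\varphi$ would be an interior point at which $(e^{-\int\tau}\varphi)'\ne0$, hence a sign change. Thus $\varphi>0$. Testing the eigenvalue equation against $\chi/\varphi$ gives $\int\big((\sigma-\tau)\chi'+(\beta-\sigma^2)\chi\big)=0$ for all $\chi\in H^1(\mI)$. This is the stated equation, and $\chi=1$ gives $\|\sigma\|_2^2=\pi\beta$.
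\end{proof}

If $q=\sigma'+\sigma^2$, the substitution $h=\varphi v$ turns \eqref{E-sl} into the regular problem $-(\varphi^2v')'=\lambda\varphi^2v$. The eigenvalues are then simple and positive, and $h_k$ has exactly $(k-1)$ zeros in $\mI$, see \cite[Chap.~4]{Zet}.

\subsection{The Cauchy operator on the cylinder}

Let $\T=\R/2\pi\mathbb Z$ and $\cZ=\mathbb C/2\pi\mathbb Z$. Points of $\cZ$ are written $w=a+iy$, the area element is $dA$, and $\db=\partial_a+i\partial_y$ (twice the usual operator). We set
\[
\hat y=\min(|y|,1)\,,\qquad \omega_n(y)=\min\Big(|y|,\frac1{n\hat y}\Big)\,,\qquad
\kappa(w)=\frac1{4\pi}\Big(\cot\frac w2+i\sgn y\Big)\,.
\]
The kernel $\kappa$ is odd, $\kappa(\bar w)=\overline{\kappa(w)}$, and $\db\kappa=\delta_0-\frac1{2\pi}\delta_{\{y=0\}}$. For $|a|\le\pi$,
\begin{equation}\label{E-k1}
|\kappa(w)|\le C\,\frac{e^{-|y|/2}}{|w|}\,,\qquad \kappa(w)=\frac{\mathbf 1_{|y|<1}}{2\pi w}+O(e^{-|y|})\,.
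\end{equation}
Hence, if $1\le p<\infty$, and $p'$ is the conjugate exponent,
\begin{equation}\label{E-k2}
\|\kappa(\cdot+iy)\|_{L^{p'}(\T)}\le C(p)\,|y|^{-1/p}e^{-|y|/2}\,.
\end{equation}
We define
\[
\cC b\,(w)=(\kappa*b)(w)-\frac i{2\pi}\int_0^y\!\!\int_\T b(s+it)\,ds\,dt\,,\quad\text{so that}\quad\db\,\cC b=b\,.
\]

\begin{lemma}\label{L-cau}
Let $\sigma\in L^2(\T)$. The functions $\cC b$, where $|b(a+iy)|\le|\sigma(a)|$, form an equicontinuous family, and $|\cC b(w)|\le C\|\sigma\|_2(1+|y|)$.
\end{lemma}

\begin{proof}
By \eqref{E-k2}, $\kappa$ belongs to $L^1(\R_y;L^2(\T_a))$, a space in which translations are continuous. This takes care of $\kappa*b$. The second term in $\cC b$ is $C\|\sigma\|_2$-Lipschitz in $y$, and vanishes at $y=0$.
\end{proof}

\section{Sine polynomials with real zeros}\label{S-sine}

For $c=(c_1,\dots,c_{n-1})\in[0,\pi]^{n-1}$, let
\[
T(w)=T_c(w)=\sin w\prod_{j=1}^{n-1}(\cos w-\cos c_j)\,.
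\]
This is a constant multiple of $\prod_{j=1}^{2n}\sin\frac{w-z_j}2$, where the $z_j$'s are the real points $0,\pi,\pm c_1,\dots,\pm c_{n-1}$. Let $P$ be a primitive of $T$ which is real on $\R$. For $y\ne0$, we introduce
\[
g(w)=\frac{T(w)}{T'(w)}\,,\qquad R(w)=R_c(w)=\frac{\im P(w)}{T(w)}=\frac1{T(w)}\int_0^y\re T(a+it)\,dt\,.
\]
Note that $R(\bar w)=-\overline{R(w)}$, and that $\db R=i\,\overline T/T$. All the estimates in this section are uniform in $c$.

\begin{lemma}\label{L-mon}
For $0\le t\le y$, one has $|T(a+it)|\le e^{-n\hat y(y-t)/5}\,|T(a+iy)|$. Consequently, $|R|\le5\,\omega_n(y)$. If $T$ vanishes at order at least $k\ge0$ at $a$, then $|R(a+iy)|\le|y|/(k+1)$.
\end{lemma}

\begin{proof}
We have $|\sin\frac{w-z_j}2|^2=\sin^2\frac{a-z_j}2+\sinh^2\frac y2$. For $y>0$, each factor therefore contributes at least $\frac12\tanh\frac y2$ to $\partial_y\log|T|$, and at least $1/y$ if $z_j=a$. In particular,
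\begin{equation}\label{E-mon}
-\im(T'/T)=\partial_y\log|T|\ge n\tanh(y/2)\,.
\end{equation}
By concavity, the mean value of $\tanh(s/2)$ over $[t,y]$ is at least $\frac12\tanh\frac y2\ge\hat y/5$. This gives the first inequality. A zero of order $k$ at $a$ gives $|T(a+it)|\le(t/y)^k|T(a+iy)|$. The bounds on $R$ follow by integration in $t$.
\end{proof}

\begin{lemma}\label{L-g}
There exists an even probability measure $\nu=\nu_c$ on $\T$ such that, for $y>0$,
\begin{equation}\label{E-her}
g(w)=-\frac1n\int_\T\cot\frac{w-\gamma}2\,d\nu(\gamma)=\frac in\Big(1+2\sum_{l\ge1}e^{ilw}\int_\T\cos l\gamma\,d\nu(\gamma)\Big)\,.
\end{equation}
Furthermore,
\begin{equation}\label{E-g}
|g|\le\frac3{n\hat y}\,,\qquad|g'|\le\frac{\im g}y\,,\qquad\|g(\cdot+iy)\|_{L^2(\T)}\le\frac C{n\sqrt{\hat y}}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E-mon}, $-ing$ is a holomorphic function of $e^{iw}$ in the unit disk, with positive real part. Its value at the center is $1$. Formula \eqref{E-her} is its Herglotz representation, and $\nu$ is even because $g(-\bar w)=-\overline{g(w)}$. The three bounds follow respectively from \eqref{E-mon}, from the Schwarz--Pick lemma, and from Minkowski's inequality in \eqref{E-her}.
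\end{proof}

\begin{lemma}\label{L-R}
For $y>0$, one has $|R|\le C|g|$, and
\begin{equation}\label{E-R}
\Big|R-\frac1{2i}\Big(g-\bar g\,\frac{\overline T}T\Big)\Big|\le C\,\frac{|g|^2}y\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $w$, and let $G=|g(w)|$ and $s_1=y/(4G)$. Follow the curve $\dot w(s)=-g(w(s))$, $w(0)=w$, along which $T(w(s))=e^{-s}T(w)$. The function $y(s)=\im w(s)$ decreases. By the second bound in \eqref{E-g}, the product $y(s)|g(w(s))|$ does not increase. Hence $|g(w(s))|\le2G$ as long as $y(s)\ge y/2$, and it follows that both inequalities hold in $[0,s_1]$. In this interval, $|\frac d{ds}g(w(s))|\le8G^2/y$. Therefore,
\[
\frac{P(w)-P(w(s_1))}{T(w)}=\int_0^{s_1}e^{-s}g(w(s))\,ds=g(w)+O\Big(\frac{G^2}y+Ge^{-s_1}\Big)\,.
\]
By Lemma~\ref{L-mon}, $|\im P(w(s_1))|\le y\,e^{-s_1}|T(w)|$. Since $e^{-s_1}\le\min(s_1^{-1},s_1^{-2})$, we obtain $\im P=\im(Tg)+O(|T|G^2/y)$, which is \eqref{E-R}. The bound $|R|\le CG$ follows from \eqref{E-R} if $G\le y$, and from $|R|\le y$ otherwise.
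\end{proof}

\section{Gelfand's strategy and the similarity principle}\label{S-gel}

In this section, $q\in H^{-1}(\mI)$. By Lemma~\ref{L-ric}, we may assume that $q=\sigma'+\sigma^2$.

\subsection{A uniform factorization}

\begin{proposition}\label{P-sim}
Let $U=\sum_{k=1}^n\alpha_kh_k$, with $\alpha_n\ne0$. Then $U=e^\theta T$, where $T$ is a sine polynomial of degree $n$, and $\theta$ is real and continuous, with $\|\theta\|_\infty\le C\|\sigma\|_2$.
\end{proposition}

\begin{proof}
Extend $\sigma$ and $h_k$ to $\T$ as odd functions, and $\varphi$ as an even function. The even function $\tilde h_k=h_k'-\sigma h_k$ satisfies $\tilde h_k'=-\sigma\tilde h_k-\lambda_kh_k$. The functions $h_k,\tilde h_k$ belong to $H^1(\T)$, and have no common zero. With $\mu_k=\sqrt{\lambda_k}$, let
\[
f(w)=\sum_{k=1}^n\alpha_k\Big(h_k(a)\cosh\mu_ky+i\,\tilde h_k(a)\,\frac{\sinh\mu_ky}{\mu_k}\Big)\,.
\]
Then $f$ is odd, $f(\bar w)=\overline{f(w)}$, $f=U$ on the real axis, and a direct computation gives $\db f=\sigma\bar f$.

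Let $b=\sigma\bar f/f$, with $b=0$ where $f=0$, and let $\Theta=\cC b$. Both $f$ and $\Theta$ are continuous. They belong to $H^1_{\rm loc}$, the latter because $\db\Theta=b\in L^2_{\rm loc}$. It follows that $T=e^{-\Theta}f$ satisfies $\db T=0$. By Lemma~\ref{L-cau}, the holomorphic periodic function $T$ has exponential growth, so that it is a trigonometric polynomial. Since $b$ is odd and $b(\bar w)=\overline{b(w)}$, the restriction $\theta$ of $\Theta$ to the real axis is real and even. Hence $T$ is a real sine polynomial, of some degree $N$. Lemma~\ref{L-cau} also gives the bound on $\theta$.

For large $y$, the loop $a\mapsto T(a+iy)$ has winding number $-N$ around $0$, and so does the loop $a\mapsto f(a+iy)$. When $y\to+\infty$, $e^{-\mu_ny}f$ converges uniformly to a nonzero multiple of $h_n+i\tilde h_n/\mu_n$. This last loop avoids $0$, and meets the imaginary axis $2n$ times. Each crossing is clockwise, because $(h_n/\varphi)'=\tilde h_n/\varphi$. Its winding number is therefore $-n$, and $N=n$.
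\end{proof}

\subsection{Reduction to Slater determinants}

By Proposition~\ref{P-sim}, a nonzero element of $\cE_n(q)$ has at most $(n-1)$ zeros in $\mI$. Hence $\fS^q_n$ does not vanish in the simplex $\{0<x_1<\dots<x_n<\pi\}$. Choose the sign of $h_n$ in such a way that $\fS^q_n/\fS^0_n>0$, and let
\[
\Phi_n=\log\big(\fS^q_n/\fS^0_n\big)\,.
\]
This is a symmetric function of $n$ distinct points of $\mI$. Whenever we evaluate $\Phi_n$, the arguments are understood to be distinct. Following Gelfand, we freeze $(n-1)$ particles at $c=(c_1,\dots,c_{n-1})$. The function $\fS^q_n(c,\cdot)$ belongs to $\cE_n(q)$, and $\fS^0_n(c,\cdot)$ is a multiple of $T_c$. The next proposition shows that these particular combinations control all the others.

\begin{proposition}\label{P-helly}
One has
\begin{equation}\label{E-helly}
d_n(q)=\frac12\,\sup_c\;\osc_x\,\Phi_n(c,x)\,,
\end{equation}
and \eqref{E-fact} holds with $d=d_n(q)$. Conversely, for every $T\in\cT_n$, there exists a continuous function $\theta$, with $\|\theta\|_\infty\le d_n(q)$, such that $e^\theta T\in\cE_n(q)$.
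\end{proposition}

\begin{proof}
Call $\varepsilon$ the right hand side of \eqref{E-helly}. If $\fS^q_n(c,\cdot)=e^\theta T$ with $T\in\cT_n$, then $T$ is a multiple of $T_c$, and $\Phi_n(c,\cdot)-\theta$ is constant. Hence $\varepsilon\le d_n(q)$, which is finite by Proposition~\ref{P-sim}.

Let $U\in\cE_n(q)\setminus\{0\}$. For $x\in\mI$, let $A_x$ be the set of $T\in\cT_n$ such that $T(x)$ lies between $e^{-\varepsilon}U(x)$ and $e^{\varepsilon}U(x)$. These are closed convex subsets of an $n$-dimensional space, and any $n$ of them have a compact intersection. By Helly's theorem, they have a common point provided that any $(n+1)$ of them do.

Let $x_0,\dots,x_n$ be distinct, and let $X_j$ be the $n$-tuple obtained by omitting $x_j$. Up to order, any two of these tuples differ in one entry only. Hence there exists $\beta$ such that $|\Phi_n(X_j)-\beta|\le\varepsilon$ for all $j$. Since $U\in\cE_n(q)$, we have $\sum_j(-1)^j\fS^q_n(X_j)U(x_j)=0$. The numbers $t_j=e^{\Phi_n(X_j)-\beta}U(x_j)$ thus satisfy
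\[
\sum_{j=0}^n(-1)^j\,\fS^0_n(X_j)\,t_j=0\,.
\]
This is the equation of the hyperplane $\{(T(x_0),\dots,T(x_n))~|~T\in\cT_n\}$, so that $A_{x_0}\cap\dots\cap A_{x_n}\neq\emptyset$.

We have found $T\in\cT_n$ such that $U=e^\theta T$, with $|\theta|\le\varepsilon$. Write $U=e^{\theta_1}T_1$ as in Proposition~\ref{P-sim}. Then $T_1/T$ is a rational function of $\cos x$ which is bounded above and away from zero, so that $\theta$ can be taken continuous in $[0,\pi]$. This proves that $d_n(q)\le\varepsilon$. For the converse statement, exchange the roles of $\cT_n$ and $\cE_n(q)$ in Helly's theorem. This only changes $\Phi_n$ into $-\Phi_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}, Assertion~1]
The bound follows from Proposition~\ref{P-sim} and Lemma~\ref{L-ric}. For each $n$, choose any $(n-1)$ distinct points $c^n$, and let $f_n=e^{\Theta_n}T_n$ be the factorization constructed above for $U=\fS^q_n(c^n,\cdot)$. By \eqref{E-helly}, it suffices to show that $\Theta_n\to0$ uniformly on the real axis. By Lemma~\ref{L-cau} and Ascoli's theorem, we may assume that $\Theta_n$ converges locally uniformly in $\cZ$. For real $x$,
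\[
\Theta_n(x)=\int_\cZ\Big[\kappa(x-w)\,\sigma(a)\,e^{-2i\im\Theta_n(w)}\Big]\,\frac{\overline{T_n(w)}}{T_n(w)}\,dA\,.
\]
The bracket converges in $L^1(\cZ)$, by dominated convergence. Since $T_n$ is a real multiple of $T_{c^n}$, the unimodular function $\overline{T_n}/T_n$ equals $-i\,\db R_{c^n}$, and $|R_{c^n}|\le5n^{-1/2}$ by Lemma~\ref{L-mon}. It therefore tends to zero in the weak-$*$ topology of $L^\infty(\cZ)$. The limit of $\Theta_n(x)$ is zero, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-main}]
Assertions~1 and 3 follow at once from the two factorizations in Proposition~\ref{P-helly}. In Assertion~1, $k(c)$ is the multiplicity of $\cos c$ as a root of $\Pi$, where $T=\sin x\,\Pi(\cos x)$.

For Assertion~2, the vectors $\big(\int\rho\,U\sin kx\,dx\big)_{1\le k\le n}$, where $e^{-d_n(q)}\le\rho\le e^{d_n(q)}$, form a compact convex set. If this set did not contain $0$, there would exist $T\in\cT_n$ such that $\int\rho\,UT>0$ for all these weights $\rho$. By Proposition~\ref{P-helly}, one of them satisfies $\rho T\in\cE_n(q)$, a contradiction.
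\end{proof}

\section{Integrable potentials}\label{S-int}

From now on, $q\in L^1(\mI)$, and we extend $q$ to $\T$ as an even function.

\subsection{Linearization}

For $c\in[0,\pi]^{n-1}$, and real $x$ and $a$, define
\[
k_c(x,a)=i\int_\R\kappa(x-a-iy)\,R_c(a+iy)\,dy\,,\qquad K_c(x,a)=k_c(x,a)+k_c(x,-a)\,,
\]
\[
\ell_c[q](x)=\int_0^\pi K_c(x,a)\,q(a)\,da\,,\qquad\Lambda_n(q)=\frac12\,\sup_c\;\osc_x\,\ell_c[q](x)\,.
\]
The kernel $k_c$ is real, by the symmetries of $\kappa$ and $R$. It is continuous in $(c,x,a)$, because the integrand is $O(e^{-|y|/2})$. By \eqref{E-k2} and Lemma~\ref{L-mon}, for $1\le p<\infty$,
\begin{equation}\label{E-lp}
|\ell_c[q]|\le C(p)\|q\|_p\int_0^\infty y^{-1/p}e^{-y/2}\omega_n(y)\,dy\le C(p)\,\|q\|_p\;n^{-1+\frac1{2p}}\,.
\end{equation}

\begin{proposition}\label{P-lin}
There exists an absolute constant $C_0$ such that, for $n\ge C_0\|q\|_1^2$,
\begin{equation}\label{E-lin}
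\osc_x\big(\Phi_n(c,x)-\ell_c[q](x)\big)\le r_n(q):=C\min\big(\|q\|_1^2\,n^{-1},\;\|q\|_\infty^2\,n^{-7/6}\big)\,.
\end{equation}
In particular, $|d_n(q)-\Lambda_n(q)|\le r_n(q)$.
\end{proposition}

\begin{proof}
The last statement follows from \eqref{E-lin}, \eqref{E-helly}, and the continuity of $K_c$. To prove \eqref{E-lin}, let $T=T_c$, and let $U=\sum\alpha_kh_k$ be a nonzero multiple of $\fS^q_n(c,\cdot)$.\smallskip

\emph{Step~1: a $\db$-equation.} Extend the $h_k$'s as odd functions, and let
\[
u(w)=\sum_{k=1}^n\alpha_kh_k(a)\frac{\sinh(\sqrt{\lambda_k}\,y)}{\sqrt{\lambda_k}}\,,\qquad f=u_y+iu_a\,,\qquad\psi=f/T\,,
\]
with the usual meaning if $\lambda_k\le0$. Then $\db f=i\Delta u=iqu$, and $f=U$ on the real axis. The zeros of $T$ are simple, and $u_y$ vanishes at these points. Since $u_y$ is $C^1$ and $u_a=O(|y|)$ near the axis, $\psi$ is locally bounded.

If $\mu=\sqrt{\lambda_n}>n$, the Pr\"ufer angle of $h_n$ satisfies $\vartheta'=\mu-\mu^{-1}q\sin^2\vartheta$, and increases by $n\pi$ over $\mI$. Hence $\mu\le n+\|q\|_1/(\pi n)\le n+\frac1{10}$, for $C_0$ large. It follows in all cases that $\psi=O(e^{|y|/8})$, with a constant depending on $U$. Isolated points are removable for bounded functions, so that, in the sense of distributions,
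\[
\db\psi=b:=iq\,V\psi\,,\quad\text{where}\quad V\psi(w)=\frac1{T(w)}\int_0^y\re(\psi T)(a+it)\,dt\,.
\]
The operator $V$ is $\R$-linear, and $V1=R$.\smallskip

\emph{Step~2: weighted estimates.} For a function $v$ on $\cZ$, let
\[
[v](a)=\Big(\int_\R|v(a+iy)|^2e^{-|y|/2}dy\Big)^{1/2},\qquad\|v\|_*=\operatorname*{ess\,sup}_a\,[v](a)\,.
\]
By Lemma~\ref{L-mon}, $\|R\|_*\le Cn^{-3/4}$, and the kernel of $V$ is dominated by $e^{-n\hat ys/5}\le e^{-n\hat ss/5}$, where $s=|y-t|\le|y|$. The inequalities of Young and of Cauchy--Schwarz give
\begin{equation}\label{E-V}
[Vv](a)\le Cn^{-1/2}\,[v](a)\,,\qquad|Vv(w)|\le C\,\omega_n(y)^{1/2}e^{|y|/4}\,[v](a)\,.
\end{equation}
We also have
\begin{equation}\label{E-Cw}
\|\cC v\|_*\le C\int_\T[v](a)\,da\,.
\end{equation}
Indeed, the integrals $\int_{-1}^1e^{-i\xi y}(a+iy)^{-1}dy$ are bounded uniformly in $\xi$ and $a\ne0$. By \eqref{E-k1}, convolution in $y$ with $\kappa(a+iy)$ is therefore bounded on $L^2(\R)$, uniformly in $a\neq0$. Conjugating this operator by the weight $e^{-|y|/4}$ changes its kernel by $O(e^{-|y-t|/4})$, so that it is also uniformly bounded on the weighted space. Minkowski's inequality gives \eqref{E-Cw} for $\kappa*v$. The second term in $\cC v$ is handled by Young's inequality.\smallskip

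\emph{Step~3: the integral equation.} The function $\psi-\cC b$ is holomorphic in $\cZ$, and its norm $\|\cdot\|_*$ is finite. Its Fourier coefficients in $a$ are multiples of $e^{-ky}$, $k\in\mathbb Z$, so that it is a constant $\psi_0$. For real $x$ such that $T(x)\ne0$, we have
\begin{equation}\label{E-axis}
\psi(x)=\psi_0+\int_\cZ\kappa(x-w)\,b(w)\,dA\,.
\end{equation}
To see this, mollify the identity $\psi=\psi_0+\cC b$, and use dominated convergence. The mollified kernels are uniformly $O(e^{-|y|/2}/|y|)$, and $b=O(|q(a)|\,|y|\,e^{|y|/8})$.

Since $b(\bar w)=\overline{b(w)}$, formula \eqref{E-axis} shows that $\psi_0$ is real. Hence $V\psi=\psi_0R+V(\psi-\psi_0)$, and Step~2 gives
\[
\|\psi-\psi_0\|_*\le C\|q\|_1\big(|\psi_0|\,n^{-3/4}+n^{-1/2}\|\psi-\psi_0\|_*\big)\,.
\]
For $C_0$ large, the last term is absorbed. In particular, $\psi_0\ne0$. Normalize $U$ so that $\psi_0=1$. Then $\|\psi-1\|_*\le C\|q\|_1n^{-3/4}$, and \eqref{E-axis}, \eqref{E-V}, \eqref{E-k2} give, for $p<\infty$,
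\[
\big|\psi(x)-1-\ell_c[q](x)\big|\le C(p)\,\|q\|_p\|q\|_1\,n^{-3/4}\int_0^\infty y^{-1/p}e^{-y/4}\omega_n(y)^{1/2}dy\,.
\]
The integral is $O(n^{-1/4})$ for $p=1$, and $O(n^{-5/12})$ for $p=3/2$. The left hand side is thus $O(r_n(q))$. So is $\ell_c[q]^2$, by \eqref{E-lp} with $p=1$ and $p=2$. For $C_0$ large, we have $|\psi(x)-1|\le\frac12$, and $\log\psi(x)=\ell_c[q](x)+O(r_n(q))$. Since $\log\psi(x)-\Phi_n(c,x)$ does not depend on $x$, the proposition follows.
\end{proof}

Assertion~2 in Theorem~\ref{T-main}, for $p<\infty$, follows from Proposition~\ref{P-lin} and \eqref{E-lp} when $n\ge C_0\|q\|_1^2$, and from Assertion~1 for the other values of $n$.

\subsection{The Slater determinant}

\begin{proof}[Proof of Theorem~\ref{T-slater}]
The functions $\fS^q_n$ and $\fS^0_n$ have the same $L^2$ norm. Hence $\inf\Phi_n\le0\le\sup\Phi_n$, and it suffices to bound $\osc\Phi_n$. Moving the particles one at a time gives $\osc\Phi_n\le2n\,d_n(q)$, which settles the case $n<C_0M^2$.

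Assume that $n\ge C_0M^2$. For $X,X'\in[0,\pi]^n$, let
\[
W(X,X';a)=\sum_{j=1}^n\big(K_{c^j}(x_j,a)-K_{c^j}(x'_j,a)\big)\,,\qquad c^j=(x'_1,\dots,x'_{j-1},x_{j+1},\dots,x_n)\,.
\]
If the $2n$ coordinates are distinct points of $\mI$, then $n$ applications of \eqref{E-lin} give
\begin{equation}\label{E-W}
\Big|\Phi_n(X)-\Phi_n(X')-\int_0^\pi W(X,X';a)\,q(a)\,da\Big|\le C\|q\|_1^2\,.
\end{equation}
Apply \eqref{E-W} to three configurations, and to the potential $t\tilde q$, where $\tilde q\in L^1$ is arbitrary. Dividing by $t$ and letting $t$ tend to zero, we find that
\[
W(X,X';a)=W(X,X'';a)-W(X',X'';a)\,.
\]
By continuity, this identity holds for all $X,X',X''$ and $a$. We may therefore let $X''$ depend on $a$, and we choose $X''=(a,\dots,a)$.

In the $j$-th term of $W(X,X'';a)$, the polynomial $T_{c^j}$ vanishes at order at least $(j-1)$ at $\pm a$. By Lemma~\ref{L-mon} and \eqref{E-k1}, this term is at most
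\[
C\int_0^\infty\min\Big(\frac1j,\frac1{ny^2}\Big)dy=\frac{2C}{\sqrt{jn}}
\]
in absolute value. The sum over $1\le j\le n$ is bounded, and the same argument applies to $X'$. Thus $|W|\le C$, and \eqref{E-W} gives $\osc\Phi_n\le C(M+M^2)$.
\end{proof}

\section{Bounded potentials}\label{S-bd}

For $p=\infty$, taking absolute values in $\ell_c[q]$ loses logarithmic factors. We remove them by using the fact that $q$ does not depend on $y$. Together with Proposition~\ref{P-lin}, the following estimate completes the proof of Assertion~2 in Theorem~\ref{T-main}.

\begin{proposition}\label{P-inf}
One has $|\ell_c[q](x)|\le C\|q\|_\infty/n$.
\end{proposition}

\begin{proof}
Assume that $|q|\le1$. We shall not use the parity of $q$, $T$ or $\nu$, so that we may translate the variable, and take $x=0$. By symmetry, $\ell_c[q](0)=2\re\int_{y>0}i\kappa(-w)\,qR\,dA$. By Lemma~\ref{L-R} and \eqref{E-g}, the remainder in \eqref{E-k1} contributes $O(1/n)$. We are left with
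\[
J=\im\int_{|a|<\pi,\;0<y<1}q(a)\,\frac{R(w)}w\,dA\,.
\]
In this rectangle, \eqref{E-g} and the Cauchy--Schwarz inequality give
\begin{equation}\label{E-gw}
\int_{-\pi}^\pi\frac{|g|}{|w|}\,da\le\frac C{ny}\,.
\end{equation}
Separating the three poles of the cotangent which are closest to the rectangle, we deduce from \eqref{E-her} that
\begin{equation}\label{E-gloc}
g(w)=\frac1n\int_\R\frac{d\tilde\nu(\gamma)}{\gamma-w}+O\Big(\frac1n\Big)\,,
\end{equation}
where $\tilde\nu$ is a positive measure of mass $6$. Let $y_0=n^{-1/2}$ and $\eta(y)=(ny^2)^{-1/3}$. For $y_0\le y\le1$, we have $\eta\le1$ and $|g|\le3y\eta^3$. Furthermore, $\int_{y_0}^1\eta\,dy/y\le\frac32$.\smallskip

\emph{Step~1: reduction.} For $y<y_0$, use $|R|\le Cy^{1/3}|g|^{2/3}$. H\"older's inequality, with exponents $3$ and $\frac32$, gives $\int|R/w|\,da\le Cn^{-2/3}y^{-1/3}$. This region therefore contributes $O(1/n)$. For $y>y_0$, the error in \eqref{E-R} is $O(\eta^3|g|)$, and it contributes $O(1/n)$ by \eqref{E-gw}. Writing $\phi=\arg T$, we obtain $|J|\le J_1+J_2+C/n$, where
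\[
J_1=\int_{-\pi}^\pi\Big|\re\int_{y_0}^1\frac gw\,dy\Big|\,da\,,\qquad
J_2=\int_{-\pi}^\pi\Big|\int_{y_0}^1\frac{\bar g}w\,e^{-2i\phi}\,dy\Big|\,da\,.
\]

\emph{Step~2: the term $J_1$.} We have
\[
\frac1{w(w-\gamma)}=\int_0^1\frac{ds}{(w-s\gamma)^2}\,,\qquad
\re\int_{y_0}^1\frac{dy}{(w-s\gamma)^2}=\Big[\frac y{(a-s\gamma)^2+y^2}\Big]_{y=y_0}^{y=1}\,.
\]
The last expression has norm at most $2\pi$ in $L^1(da)$. Since $1/|w|$ is integrable in the rectangle, \eqref{E-gloc} gives $J_1\le C/n$.\smallskip

\emph{Step~3: the non-stationary part of $J_2$.} Let $\rho=\re g/|g|$. Then $\partial_y\phi=\re(1/g)=\rho/|g|$, and $|\partial_y\rho|\le1/y$ by \eqref{E-g}. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ in $[-\frac14,\frac14]$, and to $1$ outside $[-\frac12,\frac12]$. We have
\[
\chi\Big(\frac\rho\eta\Big)\frac{\bar g}w\,e^{-2i\phi}=\frac i2\,B\,\partial_y\big(e^{-2i\phi}\big)\,,\quad\text{where}\quad B=\frac{\bar g\,|g|\,\chi(\rho/\eta)}{w\,\rho}\,,
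\]
and
\[
|B|\le C\frac{|g|^2}{\eta|w|}\le Cy\eta^2\frac{|g|}{|w|}\,,\qquad
|\partial_yB|\le C\frac{|g|^2}{\eta^2y|w|}\le C\eta\frac{|g|}{|w|}\,.
\]
Integrate by parts in $y$, and use \eqref{E-gw}. The boundary terms and the remaining integral are $O(1/n)$ in $L^1(da)$.\smallskip

\emph{Step~4: the stationary part of $J_2$.} It remains to bound $\int_S|g/w|\,dA$, where $S=\{|a|<\pi,\ y_0<y<1,\ |\rho|\le\eta/2\}$. By \eqref{E-gloc},
\[
|\im(wg)|\le\frac{E(w)+C|w|}n\,,\quad\text{where}\quad E(w)=\int_\R\frac{|\gamma|\,y}{|w-\gamma|^2}\,d\tilde\nu(\gamma)\,.
\]
In $S$, we have $\im g\ge|g|/2$ and $y|\re g|\le3\eta/(2n)$. Since $\im(wg)=a\im g+y\re g$, it follows that
\begin{equation}\label{E-S}
|a|\,|g(w)|\le\frac Cn\big(E(w)+|w|+\eta\big)\quad\text{in }S\,.
\end{equation}

In the part of $S$ where $|a|\ge y$, this gives $|g/w|\le Cn^{-1}(E+|w|+\eta)\,|w|^{-2}$. The integral of the right hand side is $O(1/n)$. Indeed, $\int\eta\,dy/y$ is bounded, and
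\[
\int_{y>0}\frac{|\gamma|\,y}{|w-\gamma|^2|w|^2}\,dA
\]
converges and, by scaling, does not depend on $\gamma\ne0$.

Where $|a|\le y$, we have $E(w)\le4E(iy)$, and $e^{-1}\le|g(w)/g(iy)|\le e$ by \eqref{E-g}. According to \eqref{E-S}, the section at height $y$ of this part of $S$ has length at most $C(E(iy)+y+\eta)/(n|g(iy)|)$. Its contribution is therefore at most
\[
\frac Cn\int_{y_0}^1\big(E(iy)+y+\eta\big)\frac{dy}y\le\frac Cn\,,
\]
because $\int_0^\infty|\gamma|(\gamma^2+y^2)^{-1}dy\le\pi/2$. The proposition is proved.
\end{proof}

\section{Optimality}\label{S-opt}

\subsection{The rate for $p<\infty$}

Choose $c$, with entries $0$ and $\pi$, such that $T_c$ is proportional to $\sin^nw$ if $n$ is odd, and to $\sin^{n-1}w\,(1+\cos w)$ if $n$ is even. Then $T_c(\frac\pi2+\frac\zeta{\sqrt n})/T_c(\frac\pi2)$ tends to $e^{-\zeta^2/2}$, locally uniformly in $\mathbb C$. The integrand which defines $k_c$ is $O(\min(1,1/(ny^2)))$. By dominated convergence, for real $\xi$ and $a$,
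\[
\sqrt n\;k_c\Big(\frac\pi2+\frac\xi{\sqrt n},\frac\pi2+\frac a{\sqrt n}\Big)\longrightarrow k_\infty(\xi,a)=\frac i{2\pi}\int_\R\frac{R_\infty(a+iy)}{\xi-a-iy}\,dy\,,
\]
where $R_\infty$ is defined like $R$, with $T(\zeta)=e^{-\zeta^2/2}$. The convergence is bounded, and $k_\infty$ is continuous. For $x$ and $a$ near $\pi/2$, the reflected term satisfies $|k_c(x,-a)|\le C\int\omega_n(y)e^{-|y|/2}dy=O(n^{-1}\log n)$, and does not contribute to the limit.

The function $R_\infty(iy)=e^{-y^2/2}\int_0^ye^{t^2/2}dt$ is odd, and positive for $y>0$. Hence
\[
k_\infty(\xi,0)=-\frac1\pi\int_0^\infty\frac{y\,R_\infty(iy)}{\xi^2+y^2}\,dy
\]
increases strictly with $|\xi|$. Fix $\delta\in\,]0,\frac12[$ such that $m_\delta=\int_{-\delta}^\delta\big(k_\infty(1,a)-k_\infty(0,a)\big)da>0$. Let $q_n$ be equal to $n^{1/(2p)}$ for $|x-\frac\pi2|<\delta/\sqrt n$, and to $0$ elsewhere in $\mI$. Then $\|q_n\|_p\le1$, $\|q_n\|_1\le1$, and
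\[
n^{1-\frac1{2p}}\Big(\ell_c[q_n]\Big(\frac\pi2+\frac1{\sqrt n}\Big)-\ell_c[q_n]\Big(\frac\pi2\Big)\Big)\longrightarrow m_\delta\,.
\]
By Proposition~\ref{P-lin}, $d_n(q_n)\ge\Lambda_n(q_n)-C/n$. This proves Assertion~3 in Theorem~\ref{T-main} for $p<\infty$. The case $p=\infty$ follows from Assertion~4, applied to $q=\cos x$.

\subsection{The asymptotic constant}

Let $q$ be continuous. The derivative of $Q(x)\sin x$ with respect to $\cos x$ is $-(q-q_0)-Q\cot x$. Since $Q(0)=Q(\pi)=0$, this derivative is continuous in $[0,\pi]$, and bounded by $C\|q\|_\infty$. The same is then true for the divided difference $D_q$. We extend $D_q$ as an even periodic function of $\gamma$.

\begin{lemma}\label{L-lim}
Let $q$ be a cosine polynomial. When $n\to\infty$, uniformly in $c$,
\[
\osc_x\Big(n\,\ell_c[q](x)-\frac12\int_\T D_q(x,\gamma)\,d\nu_c(\gamma)\Big)\longrightarrow0\,.
\]
\end{lemma}

\begin{proof}
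By linearity, we may assume that $q=\cos ja$, with $j\ge0$. For $y>0$, we have $\kappa(x-w)=\frac i{2\pi}\sum_{k\ge1}e^{ik(w-x)}$. The Fourier series of $\ell_c[q]$ is therefore
\[
2\re\sum_{k\ge1}b_ke^{-ikx}\,,\qquad b_k=-\frac1{2\pi}\int_{y>0}e^{ikw}\cos(ja)\,R(w)\,dA\,.
\]
As functions of $a$, $\im P$ has frequencies in $[-n,n]$, and $1/T$ has frequencies at least $n$. Hence $R$ only has nonnegative frequencies, and $b_k=0$ for $k>j$. This settles the case $j=0$.

Let $1\le k\le j$. We claim that replacing $R$ by $g/(2i)$ changes $b_k$ by $o(1/n)$. Fix $\varepsilon\in\,]0,1[$. By Lemma~\ref{L-R} and \eqref{E-g}, the strip $y<\varepsilon$ contributes $O(\sqrt\varepsilon/n)$. For $y>\varepsilon$, the error in \eqref{E-R} is $O_\varepsilon(n^{-2})$. In the same region, the phase $\phi=\arg T$ satisfies $|\partial_a\phi|\ge n\tanh(\varepsilon/2)$ by \eqref{E-mon}, and $\partial_a^2\phi=O_\varepsilon(n)$ because $T'/T=\frac12\sum_l\cot\frac{w-z_l}2$. Since $|g|+|g'|=O_\varepsilon(1/n)$, an integration by parts in $a$ shows that the term $\bar g\,e^{-2i\phi}$ contributes $O_\varepsilon(n^{-2})$. The claim follows.

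Let $\epsilon_0=1$, and $\epsilon_l=2$ for $l\ge1$. Using the series in \eqref{E-her}, we obtain
\[
n\,\ell_c[q](x)=-\frac1{2j}\int_\T\sum_{k=1}^j\epsilon_{j-k}\cos\big((j-k)\gamma\big)\cos kx\;d\nu_c(\gamma)+o(1)\,.
\]
Here $Q(x)=\frac1j\sin jx$, and the lemma follows from the identity
\[
\cos j\gamma+\sum_{k=1}^j\epsilon_{j-k}\cos\big((j-k)\gamma\big)\cos kx=-\,\frac{\sin jx\,\sin x-\sin j\gamma\,\sin\gamma}{\cos x-\cos\gamma}\,.
\]
To check it, multiply the left hand side by $(\cos x-\cos\gamma)$: the sum telescopes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}, Assertion~4]
Let $L(q)=\frac14\max_\gamma\osc_xD_q(x,\gamma)$. By Proposition~\ref{P-lin}, it suffices to prove that $n\Lambda_n(q)\to L(q)$. Both $n\Lambda_n$ and $L$ are seminorms bounded by $C\|q\|_\infty$, the former by Proposition~\ref{P-inf}. We may therefore assume that $q$ is a cosine polynomial.

Since $\nu_c$ is a probability measure, Lemma~\ref{L-lim} gives $\limsup n\Lambda_n(q)\le L(q)$. For the reverse inequality, let $0\le k\le n-1$, and take $T_c$ proportional to
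\[
\sin w\,(1-\cos w)^k(1+\cos w)^{n-1-k}\,.
\]
Then
\[
g(w)=\frac{\sin w}{n(\cos w-\cos\gamma)}\,,\quad\text{where}\quad\cos\gamma=1-\frac{2k+1}n\,,
\]
so that $\nu_c=\frac12(\delta_\gamma+\delta_{-\gamma})$. These points $\gamma$ become dense in $[0,\pi]$ when $n\to\infty$, and Lemma~\ref{L-lim} gives $\liminf n\Lambda_n(q)\ge L(q)$.

Finally, if $L(q)=0$, then $Q(x)\sin x$ is an affine function of $\cos x$. It vanishes at $0$ and $\pi$, so that $Q=0$, and $q$ is constant.
\end{proof}

\end{document}
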